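# A short elementary proof of the lower bound for difference sets in $\mathbb R^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mudgal proved that $|A-A|\ge(2d-2)|A|-O_d(|A|^{1-\delta})$ for every finite $d$-dimensional set $A\subset\mathbb R^d$. We give a short proof from first principles, with error term $O_d(1)$. Unlike the earlier proofs, it does not use Freiman's theorem, Ruzsa's sumset inequalities or convex hulls. A brief supplement recovers the sharp theorem of Conlon and Lim and determines its cases of equality.

## 1. Introduction

All sets of points are finite and non-empty, and $\dim X$ is the dimension of the affine span $\operatorname{aff}X$. For $d\ge2$ put
$$c_d=2d-2+\frac1{d-1}.$$

### Previous results

Let $A\subset\mathbb R^d$ have dimension $d$. Freiman, Heppes and Uhrin [4] proved that $|A-A|\ge(d+1)|A|-\binom{d+1}2$. Stanchescu found the sharp bound for $d=3$ in [9]. In [10] he conjectured that
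$$|A-A|\ge c_d|A|-(2d^2-4d+3),\tag{1}$$
and gave examples with equality. For $d\ge 3$, Mudgal [6, Theorem 1.1] proved that
$$|A-A|\ge(2d-2)|A|-O_d(|A|^{1-\delta})\quad\text{for some }\delta=\delta(d)>0.\tag{2}$$
He later raised the coefficient to $c_d$ in [7]. Independently, Conlon and Lim [2] proved (1) for all sufficiently large $A$, which is the strongest known result.

The simplest earlier proof of (2) that I know is contained in [7]. It has two parts.

- A set with few differences is covered by $O_d(|A|^{1-\delta})$ parallel lines. This comes from [5], where it is deduced from Freiman's structure theorem. The proofs in [2] and [6] rely on it too.
- A set lying on $r$ parallel lines satisfies $|A-A|\ge(2d-2)|A|-O_d(r)$. This is proved by a double induction using facets of a convex hull and Ruzsa's inequality for sums of sets in several dimensions [8].

### What is new

We prove the following theorem without quoting any result.

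**Theorem 1.** *Let $d\ge2$ and $n_0=2(32d^3)^{32d^6}$. If $A\subset\mathbb R^d$ has dimension $d$ and $|A|>n_0$, then $|A-A|\ge(2d-2)|A|$.*

Hence every $d$-dimensional set satisfies $|A-A|\ge(2d-2)(|A|-n_0)$. This is (2) with $\delta=1$.

Apart from the explicit threshold, the statement of Theorem 1 follows from [2] or [7]. The contribution here is the proof, which rests on a new inequality valid for sets of every size.

**Theorem 2.** *Let $d\ge2$. If $A\subset\mathbb R^d$ has dimension $d$ and is covered by $r$ parallel lines, then*
$$|A-A|\ge c_d\left(|A|-\frac r2\right).$$

To prove it, we start from a weak bound, roughly $|X-X|\ge|X|\dim X$ (Section 2). This extends to weighted sets in a few lines. Applying it to the projection of $A$ along the lines doubles the coefficient (Section 3). Since $c_d>2d-2$, Theorem 1 then needs only that $r$ is a small constant times $|A|$, and the pigeonhole principle gives this (Section 4).

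Section 5 is not needed for (2). It uses the same method to reprove the Conlon–Lim theorem and to identify the large sets attaining equality in (1). The structure of the extremal sets was left open in the concluding remarks of [2].

### Two elementary facts

Order vectors lexicographically. This order is total and invariant under translation.

**(a)** We have $|U+V|\ge|U|+|V|-1$. Indeed, $U+\min V$ and $\max U+V$ have exactly one common point.

**(b)** If $p\notin\operatorname{aff}Y$, then the $2|Y|$ vectors $\pm(p-y)$, $y\in Y$, are distinct and lie outside $Y-Y$. Indeed, some linear functional equals $0$ on $Y-Y$ and $1$ on $p-Y$.

## 2. A weak bound

The next proof deletes extreme points, in the spirit of the usual proofs of Freiman's lemma on $|X+X|$ and of the inequality in [8].

**Lemma 3.** *If $|X|=m$ and $\dim X=k\ge1$, then*
$$|X-X|\ge f(m,k):=km+\max(1,\,m-2k+1).$$

*Proof.* We use induction on $m$. For $k=1$ the claim is (a), so let $k\ge2$. Note that $m\ge k+1\ge3$.

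*Case 1: deleting some point lowers the dimension.* By (b), the deletion destroys $2(m-1)$ differences. This suffices, because
$$f(m,k)-f(m-1,k-1)\le m+k-1\le2(m-1).$$

Assume from now on that there is no such point. Translate $X$ so that $\min X=0$, and put
$$a=\max X,\qquad Y=X\setminus\{0,a\},\qquad D=X\cup(a-X),\qquad E=D\setminus(Y-Y).$$
The elements of $E$ are positive elements of $X-X$. Counting them and their negatives gives
$$|X-X|\ge|Y-Y|+2|E|.$$
Also $a\in E$, since all elements of $Y-Y$ are less than $a$. Our assumption implies that $\dim Y$ is $k$ or $k-1$.

*Case 2: $\dim Y=k$.* Call an element of $D\setminus\{0\}$ *irreducible* if it is not a sum of two elements of $D\setminus\{0\}$. Every element of $D\setminus\{0\}$ is a sum of irreducibles, since a least counterexample would be a sum of two smaller elements. As $D$ spans a $k$-dimensional space, there are at least $k$ irreducibles.

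If $u$ is irreducible, then $a-u\in E$. Indeed $a-u\in D$, and $a-u=y-y'$ with $y,y'\in Y$ would give $u=(a-y)+y'$. Counting $a$ as well, we get
$$2|E|\ge2k+2\ge f(m,k)-f(m-2,k).$$

*Case 3: $\dim Y=k-1$.* Neither $0$ nor $a$ lies in $\operatorname{aff}Y$, since otherwise deleting the other one would lower the dimension of $X$. So (b) gives $E=D\setminus\{0\}$. We have $|D|\ge m$. Also $|D|\ge2k$, because $D-a/2$ contains $k$ linearly independent vectors and their negatives. Therefore
$$2|E|\ge m+2k-2=f(m,k)-f(m-2,k-1).$$

In Cases 2 and 3, the induction hypothesis for $Y$ completes the proof. ∎

Define the *excess* of $X$ by $\operatorname{ex}(X)=|X-X|-|X|\dim X$. Let $k\ge1$. Every $X\subset\mathbb R^k$, whatever its dimension, satisfies
$$\operatorname{ex}(X)\ge\max(1,\,|X|-2k+1)\ge\frac{|X|}{2k}.\tag{3}$$
This is trivial for a single point and follows from Lemma 3 otherwise.

## 3. Adding weights

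For weights $w:X\to[0,\infty)$, write $w(X)=\sum_{x\in X}w(x)$ and
$$\Phi(X,w)=\sum_{z\in X-X}\ \max_{\substack{x,y\in X\\ x-y=z}}\bigl(w(x)+w(y)\bigr).$$

**Lemma 4.** *If $X\subset\mathbb R^k$ with $k\ge1$, then $\Phi(X,w)\ge(2\dim X+1/k)\,w(X)$.*

*Proof.* We use induction on $|X|$; a single point is trivial. Subtract $\mu=\min w$ from every weight. The left side falls by $2\mu|X-X|$, and by (3) the right side falls by at most that much. So we may assume that $w(p)=0$ for some $p\in X$.

Let $Y=X\setminus\{p\}$, so that $w(Y)=w(X)$. If $\dim Y=\dim X$, use $\Phi(X,w)\ge\Phi(Y,w)$. Otherwise $\dim Y=\dim X-1$, and (b) gives $\Phi(X,w)\ge\Phi(Y,w)+2w(Y)$. In both cases the induction hypothesis for $Y$ gives the claim. ∎

*Proof of Theorem 2.* Let $k=d-1$, and let $\pi:\mathbb R^d\to\mathbb R^k$ be a linear surjection whose kernel is parallel to the lines. Then $X=\pi(A)$ has dimension $k$ and at most $r$ points. For $x\in X$ put
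$$A_x=A\cap\pi^{-1}(x),\qquad w(x)=|A_x|-\tfrac12.$$
Whenever $x-y=z$, the fibre of $A-A$ over $z$ contains $A_x-A_y$. By (a), it therefore has at least $w(x)+w(y)$ points. Summing over $z$ and applying Lemma 4,
$$|A-A|\ge\Phi(X,w)\ge c_d\,w(X)\ge c_d\left(|A|-\frac r2\right).\tag{4}$$
∎

## 4. Finding the lines

The first step below is a standard count of popular differences (compare [11, Chapter 2]). The second adapts a pigeonhole argument of Croot, Ruzsa and Schoen [3].

**Lemma 5.** *Let $K,L$ be positive integers. Suppose that $A\subset\mathbb R^d$ has $n>2(4K^3)^L$ points and $|A-A|\le Kn$. Then $A$ is covered by at most $K^3n/L$ parallel lines.*

*Proof.* Call a difference *popular* if it has at least $n/(2K)$ representations $x-y$ with $x,y\in A$. At most $n^2/2$ pairs in $A^2$ have an unpopular difference. So for some $c\in A$, the set $B=\{b\in A:b-c\text{ is popular}\}$ has at least $n/2$ points.

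Let $S=A-A+B$, and for each $s\in S$ fix an expression $s=a-a'+b$. Each representation $b-c=x-y$ gives a different pair $(a-y,\ x-a')\in(A-A)^2$ with sum $s-c$. Hence $|S|\cdot n/(2K)\le(Kn)^2$, and so
$$|S|\le2K^3n\le4K^3|B|.$$

Since $|B|>(4K^3)^L$, we have $|B|^{L+1}>|S|^L$. Thus the map
$$B^{L+1}\to S^L,\qquad(b_0,\dots,b_L)\mapsto(2b_0-b_1,\ 2b_1-b_2,\ \dots,\ 2b_{L-1}-b_L)$$
takes the same value at two distinct tuples. Their difference has the form $(v,2v,\dots,2^Lv)$ with $v\ne0$, and all its entries lie in $B-B$.

It follows that $a\pm2^iv\in S$ for all $a\in A$ and $0\le i\le L$. So every line parallel to $v$ that meets $A$ contains more than $2L$ points of $S$. There are therefore at most $|S|/(2L)\le K^3n/L$ such lines. ∎

*Proof of Theorem 1.* Let $n=|A|$. We may assume that $|A-A|\le2dn$. Lemma 5, with $K=2d$ and $L=32d^6$, covers $A$ by $r\le n/(4d^3)$ parallel lines. Since $c_d\le2d$, Theorem 2 gives
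$$|A-A|\ge c_dn-dr\ge\left(2d-2+\frac1{d-1}-\frac1{4d^2}\right)n\ge(2d-2)n.$$
∎

This completes the proof of Mudgal's theorem (2).

## 5. Supplement: the sharp bound and its equality cases

**Theorem 6.** *Under the hypotheses of Theorem 1, inequality (1) holds. Equality holds if and only if $A$ is an affine image of $\{\pm e_1,\dots,\pm e_{d-1}\}\times\{1,\dots,N\}$ for some $N$.*

The inequality is due to Conlon and Lim [2], and these sets are Stanchescu's examples [10].

Put $k=d-1$. The right side of (1) equals $c_d(|A|-k)$, which is the bound of Theorem 2 for $r=2k$. So it is enough to improve the coefficient in Lemma 4 when $|X|\ne2k$.

Call $X\subset\mathbb R^k$ *exceptional* if $|X|=2k$ and $\operatorname{ex}(X)=1$. By Lemma 3, such a set has dimension $k$, and so $|X-X|=2k^2+1$. Let $\varepsilon(X)$ be $1$ if $X$ is exceptional and $0$ otherwise. Put $\theta=4/(4k-1)$, which exceeds $1/k$.

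**Lemma 7.** *For $X\subset\mathbb R^k$ and $w:X\to[0,\infty)$,*
$$\Phi(X,w)+2\varepsilon(X)\min w\ge(2\dim X+\theta)\,w(X).$$

*Proof.* For constant $w$ we need $|X|\le(2k-\frac12)t$, where $t=\operatorname{ex}(X)+\varepsilon(X)$. If $t=1$, then $X$ is not exceptional, so (3) gives $|X|\le2k-1$. If $t\ge2$, then (3) gives $|X|\le2k-1+t\le(2k-\frac12)t$.

Now follow the induction of Lemma 4. After subtracting a constant, we may assume that $w(p)=0$. If $Y=X\setminus\{p\}$ is not exceptional, the proof ends as before.

If $Y$ is exceptional, then $\dim X=\dim Y=k$ and $|X-X|>k(2k+1)\ge|Y-Y|$. So for some $y\in Y$, both vectors $\pm(p-y)$ lie outside $Y-Y$. Hence $\Phi(X,w)\ge\Phi(Y,w)+2\min_Yw$, and the induction hypothesis applies. ∎

*Proof of Theorem 6.* Let $n=|A|$. If $|A-A|>2dn$, then (1) holds strictly. Otherwise $A$ is covered by $r\le n/(4d^3)$ parallel lines, each meeting $A$. Define $X$ and $w$ as in the proof of Theorem 2. If $X$ is not exceptional, Lemma 7 gives
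$$|A-A|\ge(2k+\theta)\left(n-\frac r2\right)\ge c_dn+\frac n{k(4k-1)}-dr>c_dn.$$
If $X$ is exceptional, then $r=2k$ and (4) is exactly (1).

Now suppose that equality holds in (1). Then $X$ is exceptional and equality holds throughout (4).

*The projection is a cross-polytope.* We claim that $X$ is centrally symmetric. This is clear for $k=1$. For $k\ge2$, the set $X$ attains equality in Lemma 3 with $m=2k$. For this value of $m$ the estimates in Cases 1 and 2 are strict, and equality in Case 3 forces $D=X$. This proves the claim. After a translation, $X$ consists of a basis of $\mathbb R^k$ and its negatives.

*The fibres have equal size.* Let $w'=w-\min w$. Since $2|X-X|=c_d|X|$, we have $\Phi(X,w')=c_d\,w'(X)$. But Lemma 7 gives $\Phi(X,w')\ge(2k+\theta)w'(X)$, so $w'=0$. Thus every $A_x$ has the same size $N=n/(2k)\ge2$, and every non-empty fibre of $A-A$ has exactly $2N-1$ points.

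*The fibres are aligned progressions.* List $A_x$ as $u_1<\dots<u_N$ and $-A_y$ as $v_1<\dots<v_N$. Along every monotone lattice path from $(1,1)$ to $(N,N)$, the sums $u_i+v_j$ list all $2N-1$ points of $A_x-A_y$ in increasing order. Hence $u_{i+1}+v_j=u_i+v_{j+1}$ for all $i,j<N$. So there is a single arithmetic progression $P$ such that each $A_x$ is a translate $t_x+P$.

The fibre of $A-A$ over $x-y$ is then $t_x-t_y+(P-P)$, so $t_x-t_y$ depends only on $x-y$. Since $x-y=(-y)-(-x)$, we get $t_x+t_{-x}=t_y+t_{-y}$. The points $t_x$ are therefore centrally symmetric, and $A$ has the stated form.

Conversely, a set of that form has $n=2kN$ points and $(2k^2+1)(2N-1)=c_d(n-k)$ differences. ∎

We do not settle Stanchescu's conjecture (1) for sets with at most $n_0$ points.
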